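\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Stability of phase transition steady states]{A short proof of the stability of phase transition steady states for a hyperbolic-parabolic model of vascular networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Peng, Wang and Zhu proved that a damped Euler system with chemotaxis, posed on the half line, has a unique monotone steady state, and that this state is asymptotically stable if its amplitude is small. We give a short proof of both results. The equations are differentiated only in time, and the \emph{a priori} estimates consist of the free energy identity and one linear lemma, used twice. No anti-derivative, Hardy inequality or estimate of boundary terms is needed. As a result, the steady state may have any amplitude and the perturbation need not have zero mass. We also include a proof of local existence, based on Kato's theorem for linear evolution equations.
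\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Endothelial cells seeded on a gel assemble into networks that resemble capillary beds. Gamba et al.\ \cite{Gamba} and Ambrosi, Bussolino and Preziosi \cite{ABP} modelled the cells as a compressible fluid, slowed by friction and attracted by a chemical that the cells release. On the half line $\R_+=(0,\infty)$ their model reads
\begin{equation}\label{sys}
\begin{cases}
\rho_t+m_x=0,\\[1mm]
m_t+\Big(\dfrac{m^2}{\rho}+p(\rho)\Big)_x=\mu\rho\phi_x-\alpha m,\\[2mm]
\phi_t=\phi_{xx}+a\rho-b\phi .
\end{cases}
\end{equation}
Here $\rho$ and $m=\rho u$ are the density and momentum of the cells, $\phi$ is the concentration of the chemical, and $\mu,\alpha,a,b$ are positive constants. As in \cite{HPWZ}, we assume throughout that the pressure satisfies
\begin{equation}\label{pcond}
p\in C^3(0,\infty),\qquad p'(\rho)>\frac{a\mu}{b}\rho\quad\text{for all }\rho>0,
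\end{equation}
and we impose the conditions
\begin{equation}\label{ibc}
m(0,t)=0,\quad \phi(0,t)=\phi_-,\qquad
(\rho,m,\phi)(x,0)=(\rho_0,m_0,\phi_0)(x).
\end{equation}
The initial data tend to $(\rho_+,0,\phi_+)$ as $x\to\infty$, where $\rho_+>0$, $a\rho_+=b\phi_+$ and $\phi_-\ne\phi_+$.

For the Cauchy problem near a constant state, global solutions were obtained by Di Russo and Sepe \cite{DS} and, in critical spaces, by Crin-Barat, He and Shou \cite{CHS}. Convergence to diffusion waves was proved in \cite{LPW} on the line and in \cite{Zhang} on the half line, with boundary conditions different from \eqref{ibc}. Steady states with vacuum were constructed in \cite{BCR}, and the stability of non-constant steady states on a bounded interval was studied in \cite{PengZhao}.

The work closest to this one is that of Hong, Peng, Wang and Zhu \cite{HPWZ}. They found the monotone steady state $(\bar\rho,0,\bar\phi)$ of \eqref{sys}--\eqref{ibc}, called a phase transition, and proved its asymptotic stability for small $|\phi_--\phi_+|$. They write a damped wave equation for the anti-derivative of $\rho-\bar\rho$ and estimate its space and time derivatives. Terms containing $\bar\rho_x$ or $\bar\phi_x$ are absorbed by means of the small amplitude and a Hardy inequality. Differentiation in $x$ also produces boundary terms, which make the estimates of lower and higher order depend on each other.

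The proof below avoids both kinds of terms. We use the velocity and the enthalpy, and differentiate only in $t$, which annihilates the steady state and preserves the boundary conditions. The free energy bounds $m$ in $L^\infty_tL^2_x\cap L^2_tL^2_x$. The main point is that, in this norm,
\begin{equation}\label{idea}
\partial_t^{k-1}m\quad\text{controls}\quad \partial_t^{k}(\rho,u,\phi),\qquad k=1,2 .
\end{equation}
Indeed, $\partial_t^k\rho=-(\partial_t^{k-1}m)_x$, so the heat equation bounds $\partial_t^k\phi_x$ in $L^2_tL^2_x$ by $\partial_t^{k-1}m$. The chemotactic force is then a known source in a damped wave system. Thus the estimates can be made one after another, and a single linear lemma gives both cases of \eqref{idea}. Space derivatives are read off from the equations, and uniform convergence follows from the maximum principle.

The individual tools are known. The free energy appears in \cite{CS,BCR,HPWZ}. The quadratic form that \eqref{pcond} makes positive, and the first integral of the stationary problem, are taken from \cite{HPWZ}. The enthalpy is used as an unknown for this model in \cite{CHS}. Estimating time derivatives first is a classical method for hyperbolic boundary problems; see \cite{DH}, and \cite{PanZhao} for the damped Euler equations. Related energy arguments give the stability of large steady states of the Euler--Poisson system in bounded domains \cite{GS,NS}. The cross term in Lemma \ref{lem:linear} is the usual one for damped waves, as in \cite{Mat}. Our contribution is the reduction of the coupled problem to \eqref{idea}, and the short proof that results.

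Section \ref{sec:results} states the two theorems. The steady state is constructed in Section \ref{sec:stat}, and its stability is proved in Section \ref{sec:stab}.

\section{Statement of main results}\label{sec:results}

We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_{L^\infty}$ for the norms of $L^2(\R_+)$, $H^k(\R_+)$ and $L^\infty(\R_+)$, also for vectors and matrices. An integral without limits is taken over $x\in\R_+$. Define the enthalpy
\[
h(s)=\int_{\rho_+}^s\frac{p'(\tau)}{\tau}\dd\tau .
\]
By \eqref{pcond}, $h\in C^3(0,\infty)$ and $h'>a\mu/b$. Hence $h/\mu$ is an increasing diffeomorphism of $(0,\infty)$ onto
\[
J=\Big(-\int_0^{\rho_+}\frac{p'(s)}{\mu s}\dd s,\ \infty\Big).
\]
The hypothesis of \cite{HPWZ} on the boundary value is exactly $\phi_--\phi_+\in J$. To keep track of uniformity, we fix an arbitrary compact interval $K$ with $0\in K\subset J$. Unless otherwise stated, the positive constants $c,C,\lambda,\delta_0,\dots$ depend only on $K,p,\rho_+,\mu,\alpha,a,b$.

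A steady state $(\bar\rho,0,\bar\phi)$ without vacuum is a solution of
\begin{equation}\label{stat}
\begin{cases}
p(\bar\rho)_x=\mu\bar\rho\bar\phi_x,\qquad \bar\phi_{xx}+a\bar\rho-b\bar\phi=0,\qquad\bar\rho>0,\\
\bar\phi(0)=\phi_-,\qquad (\bar\rho,\bar\phi)(\infty)=(\rho_+,\phi_+).
\end{cases}
\end{equation}

\begin{theorem}\label{thm:stat}
Let $\phi_--\phi_+\in K\setminus\{0\}$. Then \eqref{stat} has exactly one solution, and its boundary density is $\rho_-=\bar\rho(0)=h^{-1}(\mu(\phi_--\phi_+))$. Both $\bar\rho'$ and $\bar\phi'$ are everywhere nonzero, with the sign of $\phi_+-\phi_-$. Moreover,
\begin{equation}\label{decay}
\sum_{k=0}^2\Big|\frac{\mathrm d^k}{\mathrm dx^k}(\bar\rho-\rho_+,\bar\phi-\phi_+)\Big|
\le C|\phi_--\phi_+|\,e^{-\lambda x},\qquad x\ge0 .
\end{equation}
\end{theorem}

For the evolution problem, the data must be compatible with the boundary conditions:
\begin{equation}\label{compat}
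m_0=0,\quad \phi_0=\phi_-,\quad p(\rho_0)_x=\mu\rho_0\phi_{0x},\quad
\phi_{0xx}+a\rho_0-b\phi_0=0\qquad\text{at }x=0 .
\end{equation}

\begin{theorem}\label{thm:stab}
There are $\delta_0,C>0$ with the following property. Let $(\bar\rho,\bar\phi)$ be as in Theorem \ref{thm:stat}, and suppose that the data satisfy \eqref{compat} and
\[
\delta:=\|(\rho_0-\bar\rho,m_0)\|_2+\|\phi_0-\bar\phi\|_4\le\delta_0 .
\]
Then \eqref{sys}, \eqref{ibc} has a unique global solution in the class
\begin{equation}\label{class}
\begin{aligned}
(\rho-\bar\rho,m)&\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1),\\
\phi-\bar\phi&\in C([0,\infty);H^4)\cap C^1([0,\infty);H^2).
\end{aligned}
\end{equation}
This solution is classical and satisfies $\inf_{x,t}\rho>0$,
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\|(\rho-\bar\rho,m)(t)\|_2+\|(\phi-\bar\phi)(t)\|_4\big)\le C\delta,
\end{equation}
and
\begin{equation}\label{conv}
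\lim_{t\to\infty}\|(\rho-\bar\rho,m,\phi-\bar\phi)(t)\|_{L^\infty}=0 .
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{HPWZ}. The stability theorem there assumes that
\[
\|\varphi_0\|_3+\|m_0\|_2+\|\phi_0-\bar\phi\|_4+|\phi_--\phi_+|
\quad\text{is small, where}\quad
\varphi_0(x)=-\int_x^\infty(\rho_0-\bar\rho)\dd y .
\]
To recover it, take for $K$ a neighbourhood of $0$ and note that $\|\rho_0-\bar\rho\|_2\le\|\varphi_0\|_3$. The solution space of \cite{HPWZ} is contained in \eqref{class}. Compatibility is also assumed there, and \eqref{compat} is necessary for a solution of class \eqref{class} to exist. Theorem \ref{thm:stab} does not require $|\phi_--\phi_+|$ to be small, nor $\rho_0-\bar\rho$ to have an anti-derivative in $L^2$ or zero integral.
\end{remark}

\section{Stationary problem (Proof of Theorem \ref{thm:stat})}\label{sec:stat}

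\subsection{Reformulation}
Put $y=\bar\phi-\phi_+$ and $y_0=\phi_--\phi_+$. The first equation of \eqref{stat} and the condition at infinity say that $h(\bar\rho)=\mu y$. Since $a\rho_+=b\phi_+$, the problem is equivalent to finding $y:[0,\infty)\to J$ with
\begin{equation}\label{ode}
y''=G(y):=by-a\big(h^{-1}(\mu y)-\rho_+\big),\qquad y(0)=y_0,\quad y(\infty)=0 .
\end{equation}
We have $G(0)=0$ and $G'(y)=b-a\mu/h'(h^{-1}(\mu y))\in(0,b)$ on $J$. Let $\lambda=(\min_KG')^{1/2}$.

\subsection{Existence and uniqueness}
Set $\omega(y)=\operatorname{sgn}(y)\big(2\int_0^yG(s)\dd s\big)^{1/2}$. On $J\setminus\{0\}$ this function is $C^1$ and satisfies $\omega\omega'=G$, and on $K\setminus\{0\}$ we have $\lambda\le\omega(y)/y\le\sqrt b$. Solve $y'=-\omega(y)$ with $y(0)=y_0$. As long as $y\ne0$, the modulus $|y|$ decreases and
\begin{equation}\label{ybound}
|y_0|e^{-\sqrt b\,x}\le|y(x)|\le|y_0|e^{-\lambda x}.
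\end{equation}
So $y$ exists for all $x\ge0$, never vanishes, and tends to $0$. Since $y''=\omega\omega'=G(y)$, it solves \eqref{ode}.

The difference $z$ of two solutions of \eqref{ode} vanishes at $0$ and at $\infty$. As $G$ is strictly increasing, $z''$ has the sign of $z$. Thus $z$ has neither a positive maximum nor a negative minimum, and $z=0$.

\subsection{Monotonicity and decay}
The derivative $y'=-\omega(y)$ has the sign of $-y_0$. Also $|y'|\le\sqrt b\,|y|$ and $|y''|\le b|y|$. The remaining assertions follow from \eqref{ybound} and the chain rule applied to $\bar\rho=h^{-1}(\mu y)$. \qed

\section{Global existence and asymptotic stability}\label{sec:stab}

Besides the equations \eqref{stat}, we shall use only the bounds $c\le\bar\rho\le C$ and $\|\bar\rho-\rho_+\|_2\le C$.

\subsection{Reformulation of the problem}
Let
\[
w=(n,u,\Phi)=\Big(\rho-\bar\rho,\ \frac m\rho,\ \phi-\bar\phi\Big),\qquad
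B=\frac{u^2}{2}+h(\rho)-h(\bar\rho)-\mu\Phi .
\]
We keep $\rho=\bar\rho+n$ and $m=\rho u$ as abbreviations. Since $h(\bar\rho)_x=\mu\bar\phi_x$, the system \eqref{sys} is equivalent, for $\rho>0$, to
\begin{equation}\label{pert}
n_t=-m_x,\qquad u_t=-B_x-\alpha u,\qquad \Phi_t=\Phi_{xx}+an-b\Phi .
\end{equation}
The boundary conditions $u=\Phi=0$ are built into the second of the spaces
\[
X=L^2\times L^2\times L^2,\qquad D=H^1\times H^1_0\times(H^2\cap H^1_0).
\]
We abbreviate \eqref{pert} as $w_t=N(w)$, where $N$ maps the open set $\{w\in D:\inf\rho>0\}$ into $X$. Its derivative in the direction $V=(\nu,v,\psi)\in D$ is
\begin{equation}\label{defA}
A(w)V=\big(-M_x,\ -Q_x-\alpha v+\mu\psi_x,\ \psi_{xx}+a\nu-b\psi\big),
\end{equation}
where
\begin{equation}\label{defS}
\begin{pmatrix}Q\\M\end{pmatrix}=S\begin{pmatrix}\nu\\v\end{pmatrix},\qquad
S=S(w)=\begin{pmatrix}h'(\rho)&u\\u&\rho\end{pmatrix}.
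\end{equation}
Note that $S$ is diagonal at $x=0$, so $M\in H^1_0$.

A bounded function whose derivative lies in $L^2$ is a multiplier of $H^1$. Since $h\in C^3$, this applies to the integral in
\begin{equation}\label{mvt}
k(\rho)-k(\tilde\rho)=(\rho-\tilde\rho)\int_0^1k'\big(\tilde\rho+s(\rho-\tilde\rho)\big)\dd s,\qquad k=h\text{ or }h'.
\end{equation}
It follows that $N$ is $C^1$ and that $N'=A$ is locally Lipschitz. By a \emph{solution} on $[0,T]$ we mean $w\in C^1([0,T];D)$ with $w_t=N(w)$. Every solution belongs to $C^2([0,T];X)$ and satisfies $w_{tt}=A(w)w_t$.

\begin{proposition}[Local existence]\label{prop:local}
There is $r>0$ such that, if $\|w_0\|_D\le r/2$ and $N(w_0)\in D$, then there is a solution on $[0,T]$ with $w(0)=w_0$. The time $T>0$ depends only on an upper bound for $\|N(w_0)\|_D$. Any two solutions with initial value $w_0$ agree near $t=0$.
\end{proposition}

\begin{proposition}\label{prop:global}
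There is $\eta_0>0$ such that, if $w_0\in D$, $N(w_0)\in D$ and
\[
\eta:=\|w_0\|_D+\|N(w_0)\|_D\le\eta_0,
\]
then there is a unique solution on $[0,\infty)$ with $w(0)=w_0$. It satisfies
\begin{equation}\label{global}
\sup_{t\ge0}\big(\|w\|_D^2+\|w_t\|_D^2\big)+\int_0^\infty\big(\|u\|^2+\|w_t\|^2+\|w_{tt}\|^2\big)\dd t\le C\eta^2 .
\end{equation}
\end{proposition}

\subsection{Preliminaries}
The first lemma fixes $r$ and shows that time derivatives control space derivatives.

\begin{lemma}\label{lem:basic}
There is $r>0$ such that, whenever $\|w\|_D,\|\tilde w\|_D\le r$, the density $\rho$ takes values in a fixed compact interval $I\subset(0,\infty)$, the eigenvalues of $S(w)$ lie in $[c,C]$, and
\begin{gather}
\|S(w)-S(\tilde w)\|_1+\|A(w)-A(\tilde w)\|_{D\to X}\le C\|w-\tilde w\|_D,\label{lip}\\
\|V\|_D\le C\big(\|V\|+\|A(w)V\|\big)\quad(V\in D),\qquad
\|w\|_D\le C\big(\|w\|+\|N(w)\|\big).\label{ell}
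\end{gather}
\end{lemma}

\begin{proof}
The first two claims follow from $H^1\subset L^\infty$, and \eqref{lip} follows from \eqref{mvt}. For $w=0$, the third component of \eqref{defA} bounds $\|\psi\|_2$ by $C(\|V\|+\|A(0)V\|)$. The other two then give the same bound for $\|\bar\rho v\|_1$ and $\|h'(\bar\rho)\nu\|_1$. Hence $\|V\|_D\le C(\|V\|+\|A(0)V\|)$. By \eqref{lip} and $N(0)=0$,
\[
\|A(w)V-A(0)V\|\le Cr\|V\|_D,\qquad \|N(w)-A(0)w\|\le Cr\|w\|_D .
\]
Both inequalities in \eqref{ell} follow once $r$ is small.
\end{proof}

We write $\Delta_\tau f(t)=(f(t+\tau)-f(t))/\tau$ for $\tau>0$. The rest of this subsection concerns only local existence. We use the following special case of Kato's linear theorem.

\begin{lemma}[Kato]\label{lem:kato}
Let $D\subset X$ be separable Hilbert spaces with dense and continuous embedding, and let $A:[0,T]\to\mathcal L(D,X)$ be Lipschitz. Suppose that $X$ has equivalent norms $|\cdot|_t$ with $|V|_t\le e^{\gamma|t-s|}|V|_s$, and that each $A(t)$, with domain $D$, generates a $C_0$-semigroup satisfying $|e^{sA(t)}V|_t\le e^{\beta s}|V|_t$. Here $\beta,\gamma$ are constants. Then for every $V_0\in D$ the problem $V_t=A(t)V$, $V(0)=V_0$, has a solution in $C([0,T];D)\cap C^1([0,T];X)$.
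\end{lemma}

This is \cite[Theorem 1]{Kato73}, applied with the isomorphisms $\beta+1-A(t):D\to X$. Being Lipschitz, they are an indefinite strong integral, as that theorem requires. The family $A(t)$ is stable by \cite[Proposition 3.4]{Kato70}.

\begin{proof}[Proof of Proposition \ref{prop:local}]
We solve $w_{tt}=A(w)w_t$ by a contraction argument.

\smallskip
\noindent\textbf{Step 1:} \emph{The linear problem.}
For $\|w\|_D\le r$, give $X$ the Hilbert norm $|V|_w^2=\int(Q\nu+Mv+\psi^2)$. Let $\tilde A$ be $A(w)$ without the bounded terms $-\alpha v$ and $a\nu$. Since $\int(QM)_x=0$,
\[
(\tilde AV,V)_w=\mu\int M\psi_x-\|\psi_x\|^2-b\|\psi\|^2\le C|V|_w^2 .
\]
For $\zeta>0$ and $F\in X$, the equation $(\zeta-\tilde A)V=F$ has a solution in $D$. Indeed, its last component determines $\psi$, and the first two read
\[
(\zeta S^{-1}+P)(Q,M)=(F_1,F_2+\mu\psi_x),\qquad P(Q,M):=(M_x,Q_x).
\]
This is solvable because $P$ is skew-adjoint with domain $H^1\times H^1_0$, while $\zeta S^{-1}$ is bounded and coercive. By the Lumer--Phillips theorem and bounded perturbation, $A(w)$ generates a semigroup with $|e^{sA(w)}V|_w\le e^{Cs}|V|_w$.

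Let $R\ge1$ and $RT\le\min\{1,r/2\}$. The constants below do not depend on $R$ or $T$, and suprema are over $[0,T]$. Let $\mathcal W$ be the set of $R$-Lipschitz maps $w:[0,T]\to D$ with $w(0)=w_0$. It is complete for the distance $\sup\|w_1-w_2\|_D$. If $w\in\mathcal W$ and $V_t=A(w)V+F$, then \eqref{lip} gives $\ddt|V|_w^2\le CR|V|_w^2+C\|F\|\,|V|_w$ almost everywhere. Hence
\begin{equation}\label{gron}
\sup\|V\|\le C\big(\|V(0)\|+T\sup\|F\|\big).
\end{equation}
By \eqref{lip}, Lemma \ref{lem:kato} applies to $A(w(t))$ and the norms $|\cdot|_{w(t)}$. So the problem $V_t=A(w)V$, $V(0)=N(w_0)$, has a solution, which is unique by \eqref{gron}. Define $\Gamma w(t)=w_0+\int_0^tV(s)\dd s$.

\smallskip
\noindent\textbf{Step 2:} \emph{The fixed point.}
Apply \eqref{gron} to $V$, and to $\Delta_\tau V$, for which $F=(\Delta_\tau A(w))V(\cdot+\tau)$. Letting $\tau\to0$ and using \eqref{lip} and \eqref{ell}, we obtain
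\[
\sup\|V\|_D\le C\sup\big(\|V\|+\|V_t\|\big)\le C_1\big(\|N(w_0)\|_D+RT\sup\|V\|_D\big).
\]
Thus $\Gamma$ maps $\mathcal W$ into itself if $R\ge2C_1\|N(w_0)\|_D$ and $C_1RT\le\frac12$.

For $w_1,w_2\in\mathcal W$, put $z=\Gamma w_1-\Gamma w_2$ and $A_i=A(w_i)$. Then $z(0)=z_t(0)=0$ and
\[
z_{tt}=A_1z_t+F,\qquad F=(A_1-A_2)(\Gamma w_2)_t,\qquad \|F\|\le CR\|w_1-w_2\|_D .
\]
By \eqref{gron}, $\|z\|+\|z_t\|\le CT\sup\|F\|$. Moreover, $(A_1z-z_t)_t=(A_1)_tz-F$ almost everywhere. Integrating this identity and using \eqref{ell}, we get
\[
\sup\|z\|_D\le CRT\big(\sup\|z\|_D+\sup\|w_1-w_2\|_D\big).
\]
So $\Gamma$ is a contraction when $RT$ is small. Its fixed point lies in $C^1([0,T];D)$ and satisfies $(w_t-N(w))_t=0$ and $w_t(0)=N(w_0)$. It is therefore a solution. Conversely, two solutions starting at $w_0$ are both fixed points of $\Gamma$ after $R$ is increased and $T$ is decreased, so they agree near $t=0$.
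\end{proof}

\subsection{Energy estimates}
In this subsection $w$ is a solution on $[0,T]$ with
\begin{equation}\label{apriori}
\|w(t)\|_D+\|w_t(t)\|_D\le\varepsilon\le r/2\qquad(0\le t\le T),
\end{equation}
and $\eta=\|w(0)\|_D+\|w_t(0)\|_D$. Constants do not depend on $T$ or $\varepsilon$. We use the norm
\[
\tn{f}^2=\sup_{0\le t\le T}\|f(t)\|^2+\int_0^T\|f(t)\|^2\dd t ,
\]
and we set $\kappa=\min_Ih'$. By \eqref{pcond}, $\kappa>a\mu/b$.

\begin{lemma}\label{lem:energy}
We have $\sup_{0\le t\le T}\|w(t)\|+\tn{u}+\tn{m}\le C\eta$.
\end{lemma}

\begin{proof}
Consider the free energy relative to the steady state,
\[
E=\int\Big(\frac{\rho u^2}{2}+\int_{\bar\rho}^{\rho}\big(h(s)-h(\bar\rho)\big)\dd s-\mu n\Phi+\frac{\mu}{2a}\big(\Phi_x^2+b\Phi^2\big)\Big).
\]
By \eqref{pert}, and since $m=\Phi_t=0$ at $x=0$,
\[
\ddt E=\int\Big(Bn_t+mu_t-\frac\mu a(\Phi_{xx}+an-b\Phi)\Phi_t\Big)
=-\alpha\int\rho u^2-\frac\mu a\|\Phi_t\|^2 .
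\]
The inner integral in $E$ is at least $\kappa n^2/2$. The form $\kappa n^2-2\mu n\Phi+\frac{\mu b}{a}\Phi^2$ is positive definite, because $\kappa>a\mu/b$. Hence $c\|w\|^2\le E\le C\|w\|_D^2$, and integration in time proves the lemma.
\end{proof}

The next lemma is the precise form of \eqref{idea}. In it, $V$ plays the role of $\partial_t^kw$ and $\theta$ that of $\partial_t^{k-1}m$.

\begin{lemma}\label{lem:linear}
Let $V=(\nu,v,\psi)\in C([0,T];D)\cap C^1([0,T];X)$, $\theta\in C^1([0,T];H^1_0)$ and $f,g\in C([0,T];H^1)$. With $Q,M$ as in \eqref{defS}, suppose that
\begin{equation}\label{lin}
\nu=-\theta_x,\quad \theta_t=M+f,\quad v_t+(Q+g)_x+\alpha v=\mu\psi_x,\quad \psi_t=\psi_{xx}+a\nu-b\psi .
\end{equation}
If $\varepsilon$ is small enough, then
\[
\tn{V}^2\le C\Big(\|V(0)\|^2+\tn{\theta}^2+\int_0^T\|(f,g)\|_1^2\dd t\Big).
\]
\end{lemma}

\begin{proof}
Multiply the last equation by $2\psi$. Since $2a\int\nu\psi=2a\int\theta\psi_x\le\|\psi_x\|^2+a^2\|\theta\|^2$, we get
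\[
\ddt\|\psi\|^2+\|\psi_x\|^2+2b\|\psi\|^2\le a^2\|\theta\|^2,
\]
and therefore
\begin{equation}\label{heat}
\tn{\psi}^2+\int_0^T\|\psi_x\|^2\dd t\le C\big(\|\psi(0)\|^2+\tn{\theta}^2\big).
\end{equation}

Now put $U=(\nu,v)$, so that $SU\cdot U=Q\nu+Mv$. By \eqref{lin}, $\nu_t=-(M+f)_x$. Since $S$ is symmetric and $M=\theta=0$ at $x=0$,
\begin{align*}
\frac12\ddt\int SU\cdot U&=\int\Big(-\alpha Mv+\mu M\psi_x-Qf_x-Mg_x+\frac12S_tU\cdot U\Big),\\
\ddt\int\theta v&=\int\big(Mv-Q\nu-\alpha\theta v+\mu\theta\psi_x+fv-g\nu\big).
\end{align*}
Add $\alpha/2$ times the second identity to the first. For $L=\frac12\int(SU\cdot U+\alpha\theta v)$ this gives
\[
\ddt L+\alpha L=\int\Big(\mu\Big(M+\frac\alpha2\theta\Big)\psi_x-Qf_x-Mg_x+\frac\alpha2(fv-g\nu)+\frac12S_tU\cdot U\Big).
\]
Here $\|(Q,M)\|\le C\|U\|$, and $\|S_t\|_{L^\infty}\le C\varepsilon$ by \eqref{apriori}. Also
\begin{equation}\label{Lbounds}
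c\|U\|^2-C\|\theta\|^2\le L\le C\big(\|U\|^2+\|\theta\|^2\big).
\end{equation}
For small $\varepsilon$, Young's inequality therefore yields
\[
\ddt L+c\|U\|^2\le C\big(\|\theta\|^2+\|\psi_x\|^2+\|(f,g)\|_1^2\big).
\]
Integrate in time and use \eqref{heat} and \eqref{Lbounds}.
\end{proof}

\begin{lemma}\label{lem:time}
If $\varepsilon$ is small enough, then $\tn{w_t}+\tn{w_{tt}}\le C\eta$.
\end{lemma}

\begin{proof}
We have $n_t=-m_x$, $m_t=un_t+\rho u_t$ and $w_{tt}=A(w)w_t$. Thus \eqref{lin} holds with $V=w_t$, $\theta=m$ and $f=g=0$. Lemmas \ref{lem:energy} and \ref{lem:linear} give
\begin{equation}\label{first}
\tn{w_t}\le C\big(\eta+\tn{m}\big)\le C\eta,\qquad\text{and hence}\qquad \tn{m_t}\le C\eta .
\end{equation}

Next apply $\Delta_\tau$ to the same equations. On $[0,T-\tau]$ we obtain \eqref{lin} with
\[
V=\Delta_\tau w_t,\qquad\theta=\Delta_\tau m,\qquad
\begin{pmatrix}g\\f\end{pmatrix}=(\Delta_\tau S)\begin{pmatrix}n_t\\u_t\end{pmatrix}(\cdot+\tau).
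\]
By \eqref{lip} and \eqref{apriori}, $\|\Delta_\tau S\|_1\le C\varepsilon$. Since $H^1$ is an algebra, \eqref{ell} gives
\[
\|(f,g)(t)\|_1\le C\varepsilon\|w_t(t+\tau)\|_D\le C\varepsilon\big(\|w_t(t+\tau)\|+\|w_{tt}(t+\tau)\|\big).
\]
We apply Lemma \ref{lem:linear} on $[0,T-\tau]$ and let $\tau\to0$. As $w\in C^2([0,T];X)$, the result is
\[
\tn{w_{tt}}\le C\big(\|w_{tt}(0)\|+\tn{m_t}\big)+C\varepsilon\big(\tn{w_t}+\tn{w_{tt}}\big).
\]
Finally, $\|w_{tt}(0)\|=\|A(w(0))w_t(0)\|\le C\eta$. We use \eqref{first} and absorb the last term.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}
Fix $\varepsilon\le r/2$ for which Lemma \ref{lem:time} holds. If \eqref{apriori} holds on $[0,T]$, then \eqref{ell} and Lemmas \ref{lem:energy} and \ref{lem:time} give, on $[0,T]$,
\[
\|w\|_D+\|w_t\|_D\le C\big(\|w\|+\|w_t\|+\|w_{tt}\|\big)\le C_2\eta ,
\]
where $C_2\ge1$ does not depend on $T$. Take $\eta_0=\varepsilon/(2C_2)$. By continuity, $\|w\|_D+\|w_t\|_D\le\varepsilon/2$ for as long as the solution exists. Since $N(w(t))=w_t(t)$, Proposition \ref{prop:local} can be applied at every such time, with a fixed time step. Hence the solution is global and unique, and \eqref{global} follows on letting $T\to\infty$. \qed

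\subsection{Proof of Theorem \ref{thm:stab}}
\noindent\textbf{Step 1:} \emph{Existence, uniqueness and regularity.}
For small $\delta$, we have $\|(n,u,B)\|_2\le C\delta$ at $t=0$, by \eqref{mvt} and $h\in C^3$. So $w_0$ and $N(w_0)$ have norm at most $C\delta$ in $H^1\times H^1\times H^2$. The conditions \eqref{compat} say exactly that both lie in $D$. Proposition \ref{prop:global} now gives a global solution with $\eta\le C\delta$ and with $\rho$ taking values in $I$. Any solution of class \eqref{class} gives a $C^1$ curve $w$ in $D$ as long as $\rho>0$, so it coincides with this one.

The remaining space derivatives are given by \eqref{pert}:
\[
S(w)\begin{pmatrix}n_x\\u_x\end{pmatrix}
=\begin{pmatrix}\mu\Phi_x-\alpha u-u_t\\-n_t\end{pmatrix}
-\big(S(w)-S(0)\big)\begin{pmatrix}\bar\rho_x\\0\end{pmatrix},
\qquad \Phi_{xx}=\Phi_t-an+b\Phi .
\]
By \eqref{global} and \eqref{lip}, the right side of the first identity is continuous in $t$ with values in $H^1$, and has norm at most $C\delta$. Since $S^{-1}$ is a multiplier of $H^1$, the same holds for $(n,u)$ in $H^2$. The second identity then gives the same for $\Phi$ in $H^4$. This proves \eqref{class} and \eqref{bound}. By Sobolev embedding, the solution is classical.

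\smallskip
\noindent\textbf{Step 2:} \emph{Convergence.}
By \eqref{global}, $u$ and $w_t$ belong to $H^1(0,\infty;L^2)$. Hence $\|u\|+\|w_t\|\to0$ as $t\to\infty$, and so $\|B_x\|=\|u_t+\alpha u\|\to0$. The functions $u$, $\Phi_t$ and $B$ are bounded in $H^1$. The inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$ therefore gives
\begin{equation}\label{small}
\|(u,\Phi_t,B)(t)\|_{L^\infty}\to0 .
\end{equation}
By \eqref{mvt}, $h(\rho)-h(\bar\rho)=\sigma n$ with $\sigma=\sigma(x,t)\ge\kappa$. The definition of $B$ and the equation for $\Phi$ become
\[
\sigma n=\mu\Phi+B-\frac{u^2}{2},\qquad
-\Phi_{xx}+\Big(b-\frac{a\mu}{\sigma}\Big)\Phi=\frac a\sigma\Big(B-\frac{u^2}{2}\Big)-\Phi_t .
\]
The function $\Phi(\cdot,t)$ is $C^2$ and vanishes at $0$ and at $\infty$. Evaluating the second identity at a maximum point of $|\Phi(\cdot,t)|$, we find
\[
\Big(b-\frac{a\mu}{\kappa}\Big)\|\Phi\|_{L^\infty}\le C\|(u,\Phi_t,B)\|_{L^\infty}.
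\]
The factor on the left is positive, so $\|\Phi\|_{L^\infty}\to0$ by \eqref{small}. The first identity then gives $\|n\|_{L^\infty}\to0$, and $\|m\|_{L^\infty}\le C\|u\|_{L^\infty}\to0$. This is \eqref{conv}. \qed

\begin{remark}
The anti-derivative is not needed for the theorem, but the bound for it that \cite{HPWZ} obtains along the way can be recovered afterwards. Suppose that $\rho_0-\bar\rho=\varphi_{0x}$ with $\varphi_0\in H^1_0$, and put $\varphi=\varphi_0-\int_0^tm\dd s$. Then $\varphi_x=n$ and $-\bar\rho u=\varphi_t+nu$. Multiplying the last two equations of \eqref{pert} by $-\varphi$ and $\mu\Phi/a$ gives
\begin{multline*}
\ddt\int\Big(\frac{\alpha\varphi^2}{2\bar\rho}-\varphi u+\frac{\mu\Phi^2}{2a}\Big)
+\int\Big(\sigma n^2-2\mu n\Phi+\frac\mu a\big(b\Phi^2+\Phi_x^2\big)\Big)\\
=\int\Big(\Big(\rho-\frac n2\Big)u^2-\frac{\alpha}{\bar\rho}\varphi nu\Big).
\end{multline*}
The second integral is at least $c\|(n,\Phi)\|^2$. Since $\|\varphi\|_{L^\infty}^2\le2\|\varphi\|\|n\|$, the right side is at most $\frac c2\|n\|^2+C(1+\|\varphi\|^2)\|u\|^2$. Gronwall's inequality, \eqref{global}, \eqref{ell} and \eqref{bound} then give
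\[
\sup_{t\ge0}\|\varphi\|_3^2+\int_0^\infty\big(\|w\|_D^2+\|w_t\|_D^2\big)\dd t\le C\big(\|\varphi_0\|^2+\delta^2\big).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABP} D. Ambrosi, F. Bussolino and L. Preziosi, \emph{A review of vasculogenesis models}, J. Theor. Med. 6 (2005), 1--19.

\bibitem{BCR} F. Berthelin, D. Chiron and M. Ribot, \emph{Stationary solutions with vacuum for a one-dimensional chemotaxis model with nonlinear pressure}, Commun. Math. Sci. 14 (2016), 147--186.

\bibitem{CS} P.-H. Chavanis and C. Sire, \emph{Kinetic and hydrodynamic models of chemotactic aggregation}, Physica A 384 (2007), 199--222.

\bibitem{CHS} T. Crin-Barat, Q. He and L.-Y. Shou, \emph{The hyperbolic-parabolic chemotaxis system for vasculogenesis: global dynamics and relaxation limit toward a Keller--Segel model}, arXiv:2201.06512.

\bibitem{DH} C. M. Dafermos and W. J. Hrusa, \emph{Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics}, Arch. Rational Mech. Anal. 87 (1985), 267--292.

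\bibitem{DS} C. Di Russo and A. Sepe, \emph{Existence and asymptotic behavior of solutions to a quasi-linear hyperbolic-parabolic model of vasculogenesis}, SIAM J. Math. Anal. 45 (2013), 748--776.

\bibitem{Gamba} A. Gamba et al., \emph{Percolation, morphogenesis, and Burgers dynamics in blood vessels formation}, Phys. Rev. Lett. 90 (2003), 118101.

\bibitem{GS} Y. Guo and W. Strauss, \emph{Stability of semiconductor states with insulating and contact boundary conditions}, Arch. Ration. Mech. Anal. 179 (2006), 1--30.

\bibitem{HPWZ} G. Hong, H. Peng, Z.-A. Wang and C. Zhu, \emph{Nonlinear stability of phase transition steady states to a hyperbolic-parabolic system modeling vascular networks}, J. London Math. Soc. (2) 103 (2021), 1480--1514; arXiv:2011.07258.

\bibitem{Kato70} T. Kato, \emph{Linear evolution equations of ``hyperbolic'' type}, J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241--258.

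\bibitem{Kato73} T. Kato, \emph{Linear evolution equations of ``hyperbolic'' type, II}, J. Math. Soc. Japan 25 (1973), 648--666.

\bibitem{LPW} Q. Liu, H. Peng and Z.-A. Wang, \emph{Convergence to nonlinear diffusion waves for a hyperbolic-parabolic chemotaxis system modelling vasculogenesis}, J. Differential Equations 314 (2022), 251--286.

\bibitem{Mat} A. Matsumura, \emph{Global existence and asymptotics of the solutions of the second-order quasilinear hyperbolic equations with the first-order dissipation}, Publ. Res. Inst. Math. Sci. 13 (1977), 349--379.

\bibitem{NS} S. Nishibata and M. Suzuki, \emph{Asymptotic stability of a stationary solution to a hydrodynamic model of semiconductors}, Osaka J. Math. 44 (2007), 639--665.

\bibitem{PanZhao} R. Pan and K. Zhao, \emph{The 3D compressible Euler equations with damping in a bounded domain}, J. Differential Equations 246 (2009), 581--596.

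\bibitem{PengZhao} H. Peng and K. Zhao, \emph{On a hyperbolic-parabolic chemotaxis system}, Math. Biosci. Eng. 20 (2023), 7802--7827.

\bibitem{Zhang} N. Zhang, \emph{Boundary effect on asymptotic behaviour of solution to the hyperbolic-parabolic chemotaxis system}, arXiv:2509.19828.

\end{thebibliography}

\end{document}
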